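# Bünger's conjecture and the best constants in Rump's 100 Euro inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang recently proved Rump's 100 Euro conjecture, $\rho(|A|)\le n\,\rho_{\mathbb K}(A)$, where $\rho_{\mathbb K}$ is the sign-real or sign-complex spectral radius. We prove Bünger's stronger Euclidean conjecture (the "200 Euro conjecture") in every dimension, in the weighted form conjectured by Zhang. We then show that the factor $n$ can be lowered over both fields. Over $\mathbb R$ the best constant is $n-1+\frac{3}{4n}+O(n^{-3})$. Over $\mathbb C$ it lies between $\sqrt n$ and $C\sqrt n\log n$.

## 1. Introduction

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $A=(a_{ij})\in\mathbb K^{n\times n}$. Absolute values and inequalities are entrywise. We write $\rho$ for the spectral radius, $r_i$ for the $i$-th row of $A$, $A[J]$ for a principal submatrix, and $A^{[p]}=(|a_{ij}|^p)$.

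Rump's sign-real and sign-complex spectral radii are given by
$$
\rho_{\mathbb K}(A)=\max\{t\ge0:\ |Ax|\ge t|x|\ \text{ for some } x\in\mathbb K^n\setminus\{0\}\};
$$
see [R1, Theorem 3.1] and [R2, Theorem 2.4]. From this formula, $\rho_{\mathbb K}$ is homogeneous and invariant under diagonal similarity, and $\rho_{\mathbb K}(A[J])\le\rho_{\mathbb K}(A)$. In particular, $|a_{ii}|\le\rho_{\mathbb K}(A)$.

Let $\alpha_n^{\mathbb K}$ be the least constant such that
$$
\rho(|A|)\le\alpha_n^{\mathbb K}\,\rho_{\mathbb K}(A)\qquad\text{for all }A\in\mathbb K^{n\times n}.
$$

### Previously known results

Rump [R1, R2] proved $\alpha_n^{\mathbb K}\le(3+2\sqrt2)n$ and conjectured $\alpha_n^{\mathbb R}\le n$. He also showed that $S_n=(\operatorname{sgn}(j-i))_{i,j}$ has $\rho_{\mathbb R}(S_n)=1$ for $n\ge2$ [R1, Lemma 5.6], so that $\alpha_n^{\mathbb R}\ge n-1$. Using Ball's plank theorem [Bal], Zhang [Z, Theorem 1.7] proved
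$$
\alpha_n^{\mathbb R}\le n,\qquad \alpha_n^{\mathbb C}\le n .
$$
To my knowledge these are the best previous bounds for general $n$.

Bünger conjectured that, for $n\ge2$, a real matrix whose rows have Euclidean norm at least $\sqrt{n-1}$ satisfies $\rho_{\mathbb R}(A)\ge1$ ([BS, Conjecture 27], [Z, Conjecture 1.2]). This was known with $\sqrt{n-1}$ replaced by $(3+2\sqrt2)\sqrt n$ [BS, Proposition 22], or by $\cot(\pi/2n)$ [Z, Theorem 1.11]. The latter settles $n=2$. Zhang also proved a weighted version with complex vectors $x$ [Z, Theorem 1.10] and conjectured its real counterpart [Z, Conjecture 1.13].

### New results

The first theorem proves the conjectures of Bünger and Zhang.

**Theorem 1.** *Let $A\in\mathbb R^{n\times n}$ satisfy*
$$
\|r_i\|_2\ge1\quad(1\le i\le n),\qquad \sum_{i=1}^n\frac1{1+\|r_i\|_2^2}\le1 .
$$
*Then $|Ax|\ge|x|$ for some nonzero $x\in\mathbb R^n$. In particular, this holds if $n\ge2$ and $\|r_i\|_2\ge\sqrt{n-1}$ for all $i$. Moreover, every real matrix of order $n\ge2$ satisfies*
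$$
\rho(A^{[2]})\le(n-1)\,\rho_{\mathbb R}(A)^2, \tag{1}
$$
*with equality for $S_n$.*

The second theorem determines the best real constant up to $O(n^{-3})$.

**Theorem 2.** *For every $n\ge2$,*
$$
n-1+\frac3{4n}\ \le\ \alpha_n^{\mathbb R}\ \le\ n-1+\frac3{4n}+\frac{3}{4n(n^2-n-1)} .
$$

The upper bound is less than $n$ for every $n\ge2$. Over $\mathbb C$, the order of magnitude in Zhang's theorem can be improved.

**Theorem 3.** *There is an absolute constant $C$ such that, for every $n\ge2$,*
$$
\sqrt n\ \le\ \alpha_n^{\mathbb C}\ \le\ C\sqrt n\,\log n .
$$

Finally, over either field, $n$ can be replaced by a constant that depends only on the zero pattern.

**Theorem 4.** *Let $A\in\mathbb K^{n\times n}$, and let $G$ be the $0/1$ matrix with the same zero pattern. Then*
$$
\rho(A^{[2]})\le\rho(|A|)\,\rho_{\mathbb K}(A)
\qquad\text{and}\qquad
\rho(|A|)\le\rho(G)\,\rho_{\mathbb K}(A).
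$$
*Both are equalities for $A=G$. In particular, $\rho(|A|)\le s\,\rho_{\mathbb K}(A)$ if each row has at most $s$ nonzero entries.*

Theorems 1, 2 and 4 come from Bang's lemma, applied with two different Perron vectors as weights. Theorem 3 has an independent proof, based on an inequality between $\rho(|A|)$ and the principal minors of $A$ (Proposition 8). I do not determine $\alpha_n^{\mathbb R}$ exactly for $n\ge3$, and I do not know whether the logarithm in Theorem 3 is needed.

## 2. Two classical lemmas and the proof of Theorem 4

We use standard Perron–Frobenius theory freely. In particular, a nonnegative matrix with positive spectral radius has an irreducible principal submatrix with the same spectral radius.

**Lemma 5** (Bang [Ban]; see also [Bal]). *Let $H$ be Hermitian and let $\lambda\in\mathbb R^n$ be nonnegative. There is a vector $\eta$ with $\eta_i=\pm\lambda_i$ and*
$$
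\eta_i\operatorname{Re}(H\eta)_i\ge h_{ii}\lambda_i^2\qquad\text{for all } i.
$$

*Proof.* Choose the signs to maximize $\eta^TH\eta$. Reversing the $i$-th sign changes this quantity by $-4\big(\eta_i\operatorname{Re}(H\eta)_i-h_{ii}\lambda_i^2\big)$, which must be nonpositive. ∎

**Lemma 6** (Kingman [K]). *Let $E\subseteq\{1,\dots,n\}^2$ contain a directed cycle, where loops count as cycles. For $x\in\mathbb R^E$, let $M(x)$ have entries $e^{x_{ij}}$ on $E$ and zeros elsewhere. Then $\log\rho(M(x))$ is a finite, convex, nondecreasing function of $x$.*

*Proof.* It is the limit of the convex nondecreasing functions $N^{-1}\log\big(\mathbf 1^TM(x)^N\mathbf 1\big)$, where $\mathbf 1$ is the all-ones vector. The cycle ensures $\rho(M(x))>0$. ∎

With $G$ as in Theorem 4, convexity gives
$$
\rho(A^{[p]})\le\rho(G)^{1-p/2}\,\rho(A^{[2]})^{p/2}\qquad(0<p\le2). \tag{2}
$$
If the pattern has no cycle, all these spectral radii vanish.

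**Proof of Theorem 4.** For the first inequality we may assume $\rho(A^{[2]})>0$. We may also assume that $A$ is irreducible, since passing to a principal submatrix does not increase the right side. Choose positive vectors $d,\lambda$ with
$$
A^{[2]}d=\rho(A^{[2]})\,d,\qquad |A|^T\lambda=\rho(|A|)\,\lambda .
$$
Put $D=\operatorname{diag}(d)$ and apply Lemma 5 to $H=ADA^*$. Its diagonal entries are $h_{ii}=\rho(A^{[2]})d_i$. The vector $x=DA^*\eta\in\mathbb K^n$ satisfies $Ax=H\eta$, so
$$
|(Ax)_i|\ge\rho(A^{[2]})\,d_i\lambda_i>0,\qquad |x_i|\le\rho(|A|)\,d_i\lambda_i .
$$
This proves the first inequality. The second follows from it and (2) with $p=1$. For $A=G$, a Perron vector shows $\rho_{\mathbb K}(G)\ge\rho(G)$. Conversely, $|Gx|\ge t|x|$ implies $G|x|\ge t|x|$ and hence $t\le\rho(G)$. So equality holds. ∎

## 3. An escape criterion and the proof of Theorem 1

The argument above gives (1) with $n$ in place of $n-1$. To reach the sharp constant, we subtract a suitable part of the diagonal before applying Bang's lemma.

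**Lemma 7.** *Let $A\in\mathbb R^{n\times n}$ and let $d,z$ be positive vectors. Suppose that the numbers $R_i,C_i$ satisfy*
$$
R_i=\sum_{j\ne i}a_{ij}^2\frac{d_j}{d_i}>0,\qquad C_i\ge\sum_{j\ne i}|a_{ij}|\frac{z_j}{z_i},
$$
*and*
$$
R_i+\frac{C_i}{1+C_i}\,a_{ii}^2\ \ge\ C_i\qquad(1\le i\le n). \tag{3}
$$
*Then $\rho_{\mathbb R}(A)\ge1$. If (3) is strict for every $i$, then $\rho_{\mathbb R}(A)>1$.*

*Proof.* If some $|a_{ii}|>1$, both conclusions hold. So assume $|a_{ii}|\le1$ for all $i$. Since $R_i>0$, we have $C_i>0$.

Let $P$ be $|A|$ with its diagonal replaced by zeros, and let $\Gamma=\operatorname{diag}(C_i)$. From $\Gamma^{-1}Pz\le z$ we get
$$
\rho(\Gamma^{-1}P^T)=\rho(P\Gamma^{-1})=\rho(\Gamma^{-1}P)\le1 .
$$
A Perron vector $\lambda\ge0$, $\lambda\ne0$, of $\Gamma^{-1}P^T$ therefore satisfies
$$
\sum_{j\ne i}|a_{ji}|\lambda_j\le C_i\lambda_i\qquad(1\le i\le n). \tag{4}
$$

Put
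$$
t_i=\frac{a_{ii}}{1+C_i}\in(-1,1),\qquad B=A-\operatorname{diag}(t_i),\qquad D=\operatorname{diag}(d).
$$
Then $b_{ii}=t_iC_i$, and (3) can be rewritten as
$$
R_i+t_i^2C_i^2\ge(1-t_i^2)\,C_i. \tag{5}
$$
Apply Lemma 5 to $\lambda$ and $H=BDB^T$, for which $h_{ii}=d_i(R_i+t_i^2C_i^2)>0$. Write $\eta_i=\varepsilon_i\lambda_i$ with $\varepsilon_i=\pm1$, and set
$$
x=DB^T\eta .
$$
Then $Bx=H\eta$, so
$$
\varepsilon_i(Bx)_i\ge d_i\lambda_i\,(R_i+t_i^2C_i^2)\qquad\text{whenever }\lambda_i>0. \tag{6}
$$
In particular, $x\ne0$. Also,
$$
x_i=d_i\Big(t_iC_i\eta_i+\sum_{j\ne i}a_{ji}\eta_j\Big). \tag{7}
$$

If $\lambda_i=0$, then $x_i=0$ by (4) and (7), and there is nothing to check in coordinate $i$.

If $\lambda_i>0$, put $u=\varepsilon_ix_i/(d_i\lambda_i)$. By (4) and (7),
$$
-(1-t_i)C_i\le u\le(1+t_i)C_i .
$$
Treating $u\ge0$ and $u<0$ separately, we obtain $|u|-t_iu\le(1-t_i^2)C_i$. Since $(Ax)_i=(Bx)_i+t_ix_i$, inequalities (6) and (5) give
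$$
\frac{\varepsilon_i(Ax)_i}{d_i\lambda_i}\ \ge\ R_i+t_i^2C_i^2+t_iu\ \ge\ (1-t_i^2)C_i+t_iu\ \ge\ |u| .
$$
Thus $|Ax|\ge|x|$.

If (3) is strict for every $i$, so is (5). Then $|(Ax)_i|>|x_i|$ whenever $x_i\neq0$, and hence $\rho_{\mathbb R}(A)>1$. ∎

**Proof of Theorem 1.** If some $|a_{ii}|\ge1$, take the $i$-th coordinate vector. This covers $n=1$. Otherwise put
$$
m_i=\|r_i\|_2^2\ge1,\qquad d_i=1,\qquad z_i=(1+m_i)^{-1/2}.
$$
Then $R_i=m_i-a_{ii}^2>0$. The hypothesis gives
$$
\sum_{j\ne i}z_j^2\le1-z_i^2=m_iz_i^2 .
$$
By Cauchy–Schwarz, we may therefore take $C_i=\sqrt{m_iR_i}$ in Lemma 7. Since $m_i\ge1$,
$$
m_i-C_i=\frac{m_i^2-m_iR_i}{m_i+C_i}=\frac{a_{ii}^2}{1+C_i/m_i}\ge\frac{a_{ii}^2}{1+C_i}.
$$
Consequently,
$$
R_i+\frac{C_i}{1+C_i}\,a_{ii}^2=m_i-\frac{a_{ii}^2}{1+C_i}\ge C_i ,
$$
and Lemma 7 yields the required vector.

To prove (1), we may assume $\rho(A^{[2]})>0$ and rescale so that $\rho(A^{[2]})=n-1$. Let $w\ge0$ be a Perron vector of $A^{[2]}$, let $J$ be its support, and put $\Delta=\operatorname{diag}(\sqrt{w_j})_{j\in J}$. The matrix $\Delta^{-1}A[J]\Delta$ has order at most $n$, and each of its rows has squared norm $n-1\ge1$. The first part of the theorem applies to it and gives $\rho_{\mathbb R}(A)\ge1$.

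Finally, $\rho(S_n^{[2]})=n-1$ and $\rho_{\mathbb R}(S_n)=1$. ∎

**Remark.** Combining (1) and (2) gives, for real $A$ of order $n\ge2$,
$$
\rho(A^{[p]})\le n^{1-p/2}(n-1)^{p/2}\,\rho_{\mathbb R}(A)^p\qquad(0<p\le2).
$$
By the example $S_n$, this is asymptotically sharp for every $p\le2$. Asymptotically sharp bounds were obtained in [Z, Section 5] for $p\le1$. For $n=2$ and $p=1$ it gives $\alpha_2^{\mathbb R}=\sqrt2$, the value attained by the rotation through $\pi/4$.

## 4. The best real constant: proof of Theorem 2

### Upper bound

Put $m=n-1$ and $\kappa=n-1/m$. The claimed upper bound equals $m+\frac3{4\kappa}$. By homogeneity it suffices to show that
$$
\rho_{\mathbb R}(A)\le1\quad\Longrightarrow\quad \sigma:=\rho(|A|)\le m+\frac3{4\kappa}.
$$
We may assume $\sigma>m$. Pass to an irreducible principal submatrix with the same $\sigma$, of order $k\le n$, and call it $A$ again. Write $a_i=|a_{ii}|\le1$, and $p_{ij}=|a_{ij}|$ for $i\ne j$. Since $\sigma>1$, we have $k\ge2$.

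*Step 1: a bound on the squared entries.* Put
$$
C_i=\sigma-a_i>0,\qquad \gamma_i=\frac{C_i}{1+C_i}.
$$
Since $1+C_i\ge\sigma>m$, we have $m+\gamma_i\ge\kappa$. Let $Q$ be the irreducible nonnegative matrix with entries
$$
q_{ij}=p_{ij}^2\quad(i\ne j),\qquad q_{ii}=a_i+\gamma_ia_i^2 .
$$
We claim that $\rho(Q)\le\sigma$. Let $z$ and $d$ be positive Perron vectors of $|A|$ and $Q$, respectively. In the notation of Lemma 7, we have $R_i>0$ and
$$
\sum_{j\ne i}p_{ij}\frac{z_j}{z_i}=C_i,\qquad R_i+\gamma_ia_i^2=\rho(Q)-a_i .
$$
If $\rho(Q)>\sigma$, then (3) is strict for all $i$. This gives $\rho_{\mathbb R}(A)>1$, a contradiction.

Let $w>0$ be a left Perron vector of $Q$, and replace $A$ by $\Delta^{-1}A\Delta$ with $\Delta=\operatorname{diag}\big((d_i/w_i)^{1/4}\big)$. This preserves $\rho_{\mathbb R}(A)$, $\sigma$, $a_i$ and $\gamma_i$, and it replaces $Q$ by $\Delta^{-2}Q\Delta^2$. We keep the notation $p_{ij}$ and $Q$ for the new matrix.

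The positive vector $(\sqrt{d_iw_i})_i$ is now both a left and a right Perron vector of $Q$. Hence the largest eigenvalue of $(Q+Q^T)/2$ is $\rho(Q)$, and
$$
y^TQy\le\sigma\qquad\text{for every real unit vector } y. \tag{8}
$$

*Step 2: a bound on pairs.* For $J=\{i,j\}$ with $i\ne j$, inequality (1) in order two gives $\rho(A[J]^{[2]})\le1$. Thus $\det(I-A[J]^{[2]})\ge0$, that is,
$$
p_{ij}p_{ji}\le c_ic_j,\qquad\text{where } c_i=\sqrt{1-a_i^2}.
$$
Combining this with $(p_{ij}+p_{ji}-2)^2\ge0$, we get
$$
4(p_{ij}+p_{ji})\le p_{ij}^2+p_{ji}^2+2(2+c_ic_j). \tag{9}
$$

*Step 3: summation.* Let $y>0$ be the Perron vector of $|A|$ with $\|y\|_2=1$. Multiplying (9) by $y_iy_j$ and summing over $i<j$ gives
$$
4\sigma=4y^T|A|y\le y^TQy+\sum_i(3a_i-\gamma_ia_i^2)\,y_i^2+\sum_{i\ne j}(2+c_ic_j)\,y_iy_j .
$$
Every $v\in\mathbb R^k$ satisfies $\sum_{i\ne j}v_iv_j\le m\sum_iv_i^2$. Applying this to $(y_i)$ and to $(c_iy_i)$ bounds the last sum by $m\sum_i(3-a_i^2)y_i^2$. With (8), we conclude that
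$$
3\sigma\le3m+\sum_i(3a_i-\kappa a_i^2)\,y_i^2\le3m+\frac9{4\kappa}.
$$
This is the upper bound.

### Lower bound

We perturb Rump's example. For $h>0$, let $a=\tanh h$ and
$$
A=S_n+a\,\mathbf 1\mathbf 1^T .
$$

We first show that $\rho_{\mathbb R}(A)\le1$. Suppose that $x\ne0$ is real and $|Ax|\ge t|x|$ with $t>1$. Put $s=\sum_jx_j$ and
$$
w_i=as+\sum_{j>i}x_j-\sum_{j\le i}x_j\qquad(0\le i\le n).
$$
Then $w_{i-1}=(Ax)_i+x_i$ and $w_i=(Ax)_i-x_i$. If $x_i=0$, then $w_{i-1}=w_i$. If $x_i\ne0$, then $w_{i-1}w_i>0$. Since $x\ne0$, all the $w_i$ are nonzero and have the same sign. This contradicts $w_0w_n=(a^2-1)s^2\le0$.

The entries of $|A|$ are $e^{h}/\cosh h$ above the diagonal and $e^{-h}/\cosh h$ below it. Put $z_j=e^{-2hj/n}$. If $j-i\equiv\ell\pmod n$ with $1\le\ell\le n-1$, then
$$
|a_{ij}|\,\frac{z_j}{z_i}=\frac{e^{h(1-2\ell/n)}}{\cosh h}.
$$
So $z$ is a positive eigenvector of $|A|$, and
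$$
\rho(|A|)=\tanh h+\sum_{\ell=1}^{n-1}\frac{e^{h(1-2\ell/n)}}{\cosh h}
=\frac{1+\coth(h/n)}{\coth h}-1 .
$$
The expansion $\theta\coth\theta=1+2\theta^2\sum_{\ell\ge1}(\theta^2+\pi^2\ell^2)^{-1}$ shows that
$$
1+\theta^2/4\le\theta\coth\theta\le1+\theta^2/3\qquad(0<\theta\le1).
$$
Taking $h=\frac3{2n}$, we obtain
$$
\rho(|A|)+1\ \ge\ \frac{h+n+h^2/(4n)}{1+h^2/3}
=\frac{n\big(1+\frac3{4n^2}\big)^2}{1+\frac3{4n^2}}
=n+\frac3{4n}.
$$
This completes the proof of Theorem 2. ∎

## 5. The complex constant: proof of Theorem 3

The unitary Fourier matrix $F$ has $\rho_{\mathbb C}(F)\le\|F\|_2=1$ and $\rho(|F|)=\sqrt n$. This standard example gives the lower bound.

For the upper bound, define
$$
\Phi(A)=\sum_{J\ne\emptyset}|\det A[J]| .
$$
We first bound $\rho(|A|)$ in terms of $\Phi$, and then bound $\Phi$ in terms of $\rho_{\mathbb C}$.

### 5.1. Principal minors control the Perron root

**Proposition 8.** *Every complex square matrix $A$ of order at most $n$ satisfies*
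$$
\rho(|A|)\le\big(1+2\log(2n+1)\big)\,e^{\Phi(A)} .
$$

The proof eliminates one index by a random rank-one update. In geometric mean, this update imitates the Perron complement [M] of $|A|$. Identity (11) below is the two-term case of the classical Gumbel-max identity. Its repeated use is in the spirit of Hazan and Jaakkola [HJ].

*Proof.* Fix $n$ and put $L=2\log(2n+1)$. Suppose that $A$ is a counterexample of least order $k\le n$.

*Step 1: normalization.* Since $\rho(|A|)>0$, the digraph of $A$ contains a cycle. A shortest cycle has no other arcs among its vertices, so the corresponding principal minor is nonzero. Thus $\Phi(sA)$ is a nonconstant polynomial in $s>0$ with nonnegative coefficients, and $se^{-\Phi(sA)}$ attains its maximum on $(0,\infty)$.

Rescaling $A$ by the maximizer preserves the property of being a counterexample. So we may assume that the maximum is at $s=1$. Differentiating there gives
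$$
\sum_{J}|J|\,|\det A[J]|=1. \tag{10}
$$
In particular, $\Phi(A)\le1$ and $|a_{ii}|\le1$ for all $i$. Since $\rho(|A|)>1+L$, it follows that $k\ge2$. By (10), after relabelling the indices,
$$
\omega:=\sum_{J\ni k}|\det A[J]|\ge\frac1k\ge\frac1n .
$$

*Step 2: elimination.* Write
$$
A=\begin{pmatrix}A'&u\\ v^T&a\end{pmatrix},\qquad B(t)=A'+t\,uv^T\quad(t\in\mathbb C).
$$
For nonempty $J\subseteq\{1,\dots,k-1\}$, the formulas for a rank-one update and for a bordered determinant give
$$
\det B(t)[J]=\det A[J]+t\big(a\det A[J]-\det A[J\cup\{k\}]\big).
$$
Since $\Phi(A')=\Phi(A)-\omega\le1$, summation yields
$$
\Phi(B(t))\le\Phi(A')+|t|\big(|a|\Phi(A')+\omega-|a|\big)\le\Phi(A)-\omega+|t|\,\omega .
$$

*Step 3: a random parameter.* Let $X>0$ be a random variable with $\mathbb P(X>x)=1/(1+x)$. For $p,q\ge0$, not both zero,
$$
\mathbb E\log\max(p,qX)=\log(p+q). \tag{11}
$$
Indeed, for $p,q>0$ the left side equals $\log p+\int_{p/q}^\infty\frac{dx}{x(1+x)}=\log(p+q)$. The case $q=0$ is trivial. The case $p=0$ holds because $\log X$ is integrable and symmetric.

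Let $\theta$ be uniform on $[0,2\pi]$ and independent of $X$, and put
$$
t=L^{-1}e^{\mathrm i\theta}\min(X,2n),\qquad B=B(t).
$$
Then $\mathbb E|t|=L^{-1}\log(2n+1)=\frac12$, so Step 2 gives
$$
\mathbb E\,\Phi(B)\le\Phi(A)-\frac1{2n}. \tag{12}
$$

Let $b,c\in\mathbb C$, not both zero. Jensen's formula for the average over $\theta$, followed by (11), gives
$$
\begin{aligned}
\mathbb E\log|b+tc|
&=\mathbb E\log\max\big(|b|,\ L^{-1}|c|\min(X,2n)\big)\\
&\ge\mathbb E\log\max\big(|b|,\ L^{-1}|c|X\big)-\mathbb E\log\max\Big(1,\frac X{2n}\Big)\\
&\ge\log\big(|b|+L^{-1}|c|\big)-\frac1{2n}.
\end{aligned}\tag{13}
$$

*Step 4: comparison of Perron roots.* Let $M=|A'|+L^{-1}|u||v|^T$, and let $(z',z_k)$ be a nonnegative Perron vector of $|A|$. Since $\rho(|A|)-|a|>L$,
$$
z_k=\frac{|v|^Tz'}{\rho(|A|)-|a|}\le L^{-1}|v|^Tz' .
$$
Hence $z'\ne0$ and $Mz'\ge|A'|z'+|u|z_k=\rho(|A|)z'$. Therefore $\rho(M)\ge\rho(|A|)>0$.

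Outside the support of $M$, the entries of $B$ vanish. On that support, $\log|b_{ij}|$ is integrable, and (13) gives $\mathbb E\log|b_{ij}|\ge\log m_{ij}-\frac1{2n}$. By Lemma 6 and Jensen's inequality,
$$
\mathbb E\log\rho(|B|)\ge\log\rho(M)-\frac1{2n}\ge\log\rho(|A|)-\frac1{2n}. \tag{14}
$$

By the minimality of $k$, we have $\log\rho(|B|)\le\log(1+L)+\Phi(B)$ for every $t$. Taking expectations and using (12) and (14), we obtain
$$
\log\rho(|A|)\le\log(1+L)+\Phi(A).
$$
So $A$ is not a counterexample, a contradiction. ∎

### 5.2. The sign-complex spectral radius controls the principal minors

For a formal power series $f=\sum_\nu f_\nu z^\nu$ in $z_1,\dots,z_n$, let $\|f\|_W=\sum_\nu|f_\nu|$. This norm is submultiplicative. For a polynomial $f$, let $\|f\|_\infty$ be the maximum of $|f|$ on the closed unit polydisc.

We use the hypercontractive Bohnenblust–Hille inequality of Defant, Frerick, Ortega-Cerdà, Ounaïes and Seip [DFOOS]:

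> There is an absolute constant $\beta\ge1$ such that every homogeneous polynomial $f$ of degree $\ell\ge1$, in any number of complex variables, satisfies
> $$\Big(\sum_\nu|f_\nu|^{\frac{2\ell}{\ell+1}}\Big)^{\frac{\ell+1}{2\ell}}\le\beta^\ell\|f\|_\infty .$$

In $n$ variables there are at most $n^\ell$ monomials of degree $\ell$. Hölder's inequality therefore gives
$$
\|f\|_W\le\beta^\ell n^{(\ell-1)/2}\|f\|_\infty. \tag{15}
$$

**Lemma 9.** *Let $N\in\mathbb C^{n\times n}$ have zero diagonal and $\rho_{\mathbb C}(N)\le1$. Then $\Phi(sN)\le1$ for $s=(4\beta\sqrt n)^{-1}$.*

*Proof.* Write $Z=\operatorname{diag}(z)$. If $\|z\|_\infty<1$, then $I-ZN$ is invertible. Otherwise $x=ZNx$ for some $x\neq0$, so $|x|\le\|z\|_\infty|Nx|$ and $\rho_{\mathbb C}(N)>1$.

Hence the functions
$$
f_i(z)=\big(N(I-ZN)^{-1}\big)_{ii}
$$
are holomorphic on the open unit polydisc. With $e_i$ the $i$-th coordinate vector,
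$$
\det\big(I-(Z+w\,e_ie_i^T)N\big)=\det(I-ZN)\,\big(1-wf_i(z)\big).
$$
The left side is nonzero when $\|z\|_\infty\le\frac12$ and $|w|<\frac12$. Thus $|f_i(z)|\le2$ for $\|z\|_\infty\le\frac12$.

The homogeneous part of $f_i$ of degree $\ell$ is $f_{i,\ell}(z)=(N(ZN)^\ell)_{ii}$. Cauchy's estimate, applied to $\zeta\mapsto f_i(\zeta z)$, gives $\|f_{i,\ell}\|_\infty\le2^{\ell+1}$. Since $\operatorname{tr}\big((ZN)^{\ell+1}\big)=\sum_iz_if_{i,\ell}(z)$, inequality (15) yields
$$
\big\|\operatorname{tr}\big((ZN)^{\ell+1}\big)\big\|_W\le n\,\beta^\ell n^{(\ell-1)/2}\,2^{\ell+1}\le(2\beta\sqrt n)^{\ell+1}\qquad(\ell\ge1).
$$
Also $\operatorname{tr}(ZN)=0$, because $N$ has zero diagonal. As formal power series,
$$
\sum_J(-s)^{|J|}\det N[J]\prod_{j\in J}z_j=\det(I-sZN)=\exp\Big(-\sum_{d\ge2}\frac{s^d}{d}\operatorname{tr}\big((ZN)^d\big)\Big),
$$
where the empty minor is $1$. Taking $\|\cdot\|_W$ gives
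$$
1+\Phi(sN)\le\exp\Big(\sum_{d\ge2}\frac{2^{-d}}d\Big)\le2 .
$$
This proves the lemma. ∎

### 5.3. Conclusion

By homogeneity, it suffices to bound $\rho(|A|)$ when $\rho_{\mathbb C}(A)\le1$. Put
$$
N=\tfrac12\big(A-\operatorname{diag}(a_{11},\dots,a_{nn})\big).
$$
Since $|a_{ii}|\le1$, the inequality $|Nx|\ge t|x|$ implies $|Ax|\ge(2t-1)|x|$. Hence $\rho_{\mathbb C}(N)\le1$.

Lemma 9 and Proposition 8, applied to $sN$, give
$$
\rho(|N|)\le4e\beta\sqrt n\,\big(1+2\log(2n+1)\big).
$$
Finally, $|A|\le I+2|N|$, so
$$
\alpha_n^{\mathbb C}\le1+8e\beta\sqrt n\,\big(1+2\log(2n+1)\big).
$$
This proves Theorem 3. ∎

## References

[Bal] K. Ball, *The plank problem for symmetric bodies*, Invent. Math. 104 (1991), 535–543.

[Ban] T. Bang, *A solution of the "plank problem"*, Proc. Amer. Math. Soc. 2 (1951), 990–993.

[BS] F. Bünger and A. Seeger, *On sign-real spectral radii and sign-real expansive matrices*, Linear Algebra Appl. (2024). Statement numbers are as quoted in [Z].

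[DFOOS] A. Defant, L. Frerick, J. Ortega-Cerdà, M. Ounaïes and K. Seip, *The Bohnenblust–Hille inequality for homogeneous polynomials is hypercontractive*, Ann. of Math. 174 (2011), 485–497.

[HJ] T. Hazan and T. Jaakkola, *On the partition function and random maximum a-posteriori perturbations*, Proc. ICML, 2012.

[K] J. F. C. Kingman, *A convexity property of positive matrices*, Quart. J. Math. Oxford 12 (1961), 283–284.

[M] C. D. Meyer, *Uncoupling the Perron eigenvector problem*, Linear Algebra Appl. 114/115 (1989), 69–94.

[R1] S. M. Rump, *Theorems of Perron–Frobenius type for matrices without sign restrictions*, Linear Algebra Appl. 266 (1997), 1–42.

[R2] S. M. Rump, *Perron–Frobenius theory for complex matrices*, Linear Algebra Appl. 363 (2003), 251–273.

[Z] T. Zhang, *Plank theorems, Gaussian probabilistic estimates and Rump's 100 Euro conjecture*, arXiv:2603.07423 (2026).
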